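\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\gH}{\mathfrak{H}}
\newcommand{\gS}{\mathfrak{S}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\alp}{\boldsymbol{\alpha}}
\newcommand{\ind}{\boldsymbol{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dg}{\mathrm{d}}
\newcommand{\od}{\mathrm{o}}
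\newcommand{\pp}{\mathsf{p}}
\newcommand{\tp}{\widetilde{\mathsf{p}}}
\newcommand{\nur}{{\nu_{\mathrm{ren}}}}
\newcommand{\rren}{{\rho_{\mathrm{ren}}}}
\newcommand{\Ql}{Q_{\mathrm{lin}}}
\newcommand{\QlL}{Q_{\mathrm{lin},\Lambda}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\renewcommand{\phi}{\varphi}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\DeclareMathOperator{\tr}{Tr}

\begin{document}

\title[Charge renormalization with exchange term]{Charge renormalization with exchange term and static pair production in the Bogoliubov-Dirac-Fock model, uniformly in the cut-off}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study the Bogoliubov-Dirac-Fock model of the polarized vacuum, exchange term included, in strong external fields. For every coupling constant $0\le\alpha<4/\pi$ and every ultraviolet cut-off $\Lambda\ge1$, we prove that the charge seen from infinity is the bare charge divided by $1+\alpha B_{\alpha,\Lambda}$, where $B_{\alpha,\Lambda}=\frac{2}{3(\pi-\alpha)}\log\Lambda+O(1)$. We also describe the screening at finite distance, with errors that are uniform in $\Lambda$. For small $\alpha$ and a Fermi level in a spectral gap, the self-consistent equation has exactly one solution, with no restriction on $\alpha\log\Lambda$. We then locate the thresholds of static pair production with a relative error $o(\alpha)$. The eigenvalues of the Dirac operator cross zero in Kramers pairs, and the two electrons appear one after the other. The coefficient of order $\alpha$ can have either sign, which answers a question of Sabin.
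\end{abstract}

\maketitle

\section*{Introduction}

In units where $\hbar=c=m_e=1$, a free relativistic electron is governed by the Dirac operator $D^0=-i\alp\cdot\nabla+\beta$ on $\gH=L^2(\R^3,\C^4)$. We use the standard representation of the Dirac matrices \cite{Thaller}. The vacuum is modelled by the projection $P^0_-=\chi_{(-\infty,0)}(D^0)$, the Dirac sea. An external charge acts on this state in two ways. It displaces the virtual electrons, which then screen it: this is \emph{vacuum polarization}. If it is strong enough, it also changes the charge of the state of lowest energy: this is \emph{static pair production}. For non-interacting particles, the second effect occurs when an eigenvalue of the Dirac operator with potential passes through $0$, see \cite{KS,Hainzl}.

The Bogoliubov-Dirac-Fock (BDF) model of Chaix and Iracane \cite{CI} includes the Coulomb interaction at the Hartree-Fock level. It was put on a rigorous basis in \cite{BBHS,HLS1,HLS2}. The difference $Q$ between the polarized vacuum and $P^0_-$ solves
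\begin{equation}\label{eq:intro}
Q=\chi_{(-\infty,\mu]}\Big(D^0+\Pi_\Lambda\Big((\alpha\rho_Q-n)\star\frac1{|\cdot|}-\alpha\frac{Q(x,y)}{|x-y|}\Big)\Pi_\Lambda\Big)-P^0_-.
\end{equation}
Here $\alpha$ is the bare coupling constant, $\mu$ is the Fermi level, and $\Pi_\Lambda$ removes the momenta larger than $\Lambda$. The external density $n$ contains the factor $\alpha Z$, so it is not small in a strong field. The last term in the potential is the \emph{exchange term}.

Without exchange term the energy is convex, and charge renormalization is well understood. Gravejat, Lewin and S\'er\'e \cite{GLS1,GLS2} proved, for all $\alpha$ and $\Lambda$, that the observed charge is the bare one divided by $1+\alpha B_\Lambda$, with $B_\Lambda\sim\frac2{3\pi}\log\Lambda$. With exchange term, minimizers exist for $\alpha<4/\pi$ \cite{HLS2}, and the limit $\alpha\to0$ at fixed $\Lambda$ is treated in \cite{HLS3}. The two renormalization results that we know of in this case both require $\alpha$ and $\alpha\log\Lambda$ to be small. Sabin \cite{Sabin} constructed a locally unique solution of \eqref{eq:intro} in a strong field, and showed that it is asymptotic to the non-interacting vacuum in the field of $\nur=n/(1+\alpha B_\Lambda)$. Sok \cite{Sok} proved, in a regime close to the non-relativistic limit, that $\rho_Q$ is integrable, and computed its integral. He works with the self-consistent free vacuum of \cite{HLSo} in place of $P^0_-$.

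Sabin also studied pair production. He compared the energies of the vacua in which an eigenvalue $\lambda$ is filled or empty, and found the difference $\lambda(\nur)+O(\alpha)$. He indicated the form of the next coefficient and left its sign as an open problem.

Our first two results hold for \emph{all} $\alpha<4/\pi$, all $\Lambda\ge1$, and external fields of any strength. They show that the exchange term multiplies the divergent part of the polarization by the factor
$$\boxed{\zeta=\frac1{1-\alpha/\pi}.}$$
Theorem \ref{thm:screen} says that the vacuum is a medium with dielectric function $1+\alpha\zeta B_\Lambda(k)$, up to an error that stays bounded as $\Lambda\to\infty$. Theorem \ref{thm:charge} is an exact formula for the charge seen from infinity, the counterpart with exchange term of the formula of \cite{GLS1}.

The other two results concern weak coupling. Theorem \ref{thm:weak} removes from Sabin's theorem the bound on $\alpha\log\Lambda$ and the regularity assumptions on $n$, and gives uniqueness among all states. Theorem \ref{thm:pair} expands the energy of each charge sector up to $o(\alpha)$. The eigenvalue is taken simple in \cite{Sabin}, with the comment that this can be relaxed. It has to be, because time reversal makes every multiplicity even. For a double eigenvalue we find two thresholds, and we compute the distance between them. Proposition \ref{prop:sign} shows that the coefficient of order $\alpha$ has no definite sign.

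We do not expand resolvents. Instead we subtract an explicit operator from $Q$ and complete the square in the energy, using the stability inequality of \cite{BBHS}. This works for large $\alpha$ because the linear response of the Dirac sea is an approximate eigenvector of the exchange interaction (Lemma \ref{lem:key}). The term of first order in $\alpha$ in $\zeta$ corresponds to the vertex correction to the polarization, which has been studied perturbatively in the physics literature, see e.g.\ \cite{THBD}. The idea of inverting the linearized exchange term, used in Theorem \ref{thm:charge}, is taken from \cite{Sok}, where it is done by a series for small $\alpha$. Large-scale limits of this kind were used for crystals in \cite{CL}. The functional in Theorem \ref{thm:pair} is related to the weak coupling analysis of degenerate levels in \cite{BES}, and its screened direct term to the non-relativistic limit in \cite{Sok}.

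Three questions are left open. We do not prove that $\rho_Q$ is integrable. We keep $P^0_-$ as reference state, as in \cite{HLS1,HLS2,Sabin}, and do not treat the variant of \cite{HLSo}. Finally, we do not determine the sign of the coefficient of order $\alpha$ at the first crossing for a non-negative external density.

Section 1 contains the definitions and the statements, and Section 2 the proofs. The examples with both signs are built in Appendix \ref{app}.

\section{Main Results}

\subsection{The Bogoliubov-Dirac-Fock model}
We set
$$K=|D^0|,\qquad S=D^0K^{-1},\qquad P^0_\pm=\tfrac12(1\pm S),\qquad E(p)=\sqrt{1+|p|^2}.$$
The diagonal and off-diagonal parts of an operator $A$ are $A_\dg=\frac12(A+SAS)$ and $A_\od=\frac12(A-SAS)$. For $\Lambda\ge1$, $\Pi=\Pi_\Lambda$ is the projection onto the space $\gH_\Lambda$ of functions with Fourier transform supported in $\{|p|\le\Lambda\}$. We write $\gS_p$ for the Schatten classes, $\|\cdot\|$ for the operator norm, and
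$$\|Q\|_s=\|K^sQ\|_{\gS_2}.$$
The Coulomb space $\cC$ consists of the real distributions $\tau$ such that
$$\|\tau\|_\cC^2=D(\tau,\tau)=4\pi\int_{\R^3}\frac{|\widehat\tau(k)|^2}{|k|^2}\,dk<\infty.$$
We denote by $\cC_{\log}$ the subspace for which the same integral with the weight $\log(2+|k|)^2$ is finite, with the corresponding norm. We put $V_\tau=\tau\star|\cdot|^{-1}$ and $D^\tau=D^0-V_\tau$.

The set of states is
$$\cK=\big\{Q=Q^*=\Pi Q\Pi\in\gS_2:\ 0\le Q+P^0_-\le1,\ Q_\dg\in\gS_1\big\}.$$
The charge of $Q$ is $\tr_0Q=\tr Q_\dg$. Its density $\rho_Q(x)=\tr_{\C^4}Q(x,x)$ belongs to $\cC$, and $D(\tau,\rho_Q)=\tr_0(V_\tau Q)$ for all $\tau\in\cC$ \cite[Proposition 1]{GLS1}. Let $R_Q$ be the operator with kernel $Q(x,y)/|x-y|$. Kato's inequality gives
\begin{equation}\label{eq:kato}
X(Q):=\iint\frac{|Q(x,y)|^2}{|x-y|}\,dx\,dy\le\frac\pi2\|QK^{1/2}\|_{\gS_2}^2,
\end{equation}
whether or not $Q$ is self-adjoint. The BDF energy in the field of $n\in\cC$ is
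$$\cE(Q)=\tr_0(D^0Q)-D(n,\rho_Q)+\frac\alpha2\|\rho_Q\|_\cC^2-\frac\alpha2X(Q),$$
and we set $\cE_\mu(Q)=\cE(Q)-\mu\tr_0Q$. In the notation of \cite{Sabin}, $n=\kappa\nu$ with $\kappa=\alpha Z$. With the mean-field operator $D_Q=D^0+\Pi(V_{\alpha\rho_Q-n}-\alpha R_Q)\Pi$, the self-consistent equation reads
\begin{equation}\label{eq:scf}
Q+P^0_-=\chi_{(-\infty,\mu)}(D_Q)+\delta,\qquad0\le\delta\le\chi_{\{\mu\}}(D_Q).
\end{equation}
It contains \eqref{eq:intro} as a special case. We call $Q\in\cK$ \emph{stationary} if $Q+P^0_-$ commutes with $D_Q$. The non-interacting vacua, with and without cut-off, are
$$\QlL(\tau)=\chi_{(-\infty,\mu)}(D^0-\Pi V_\tau\Pi)-P^0_-,\qquad\Ql(\tau)=\chi_{(-\infty,\mu)}(D^\tau)-P^0_-.$$

We now recall the linear response of the sea. Kernels in Fourier space are written at the point $(\ell+k/2,\ell-k/2)$. We denote by $E_\pm$ and $S_\pm$ the symbols of $K$ and $S$ at $\ell\pm k/2$, and we let $\Omega_k$ be the set of $\ell$ such that both $|\ell\pm k/2|\le\Lambda$. The term of first order in $\QlL(\tau)$ is the operator $G_\tau$ with kernel
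$$(2\pi)^{-3/2}\,\widehat{V_\tau}(k)\,m_k(\ell),\qquad m_k(\ell)=\frac{1-S_+S_-}{2(E_++E_-)}\,\ind_{\Omega_k}(\ell).$$
Its density is $\cB\tau$, where $\cB$ is the Fourier multiplier by
$$B_\Lambda(k)=\frac1{2\pi^2|k|^2}\int\tr_{\C^4}m_k(\ell)\,d\ell\ge0.$$
Let $B_\Lambda=B_\Lambda(0)$ and $U_\Lambda(k)=B_\Lambda-B_\Lambda(k)$. It is proved in \cite{GLS1,GLS2} that
\begin{equation}\label{eq:U}
B_\Lambda=\frac2{3\pi}\log\Lambda+O(1),\qquad0\le U_\Lambda(k)\le C\log(2+|k|),
\end{equation}
and that $U_\Lambda$ converges pointwise, as $\Lambda\to\infty$, to the Uehling function $U$. We identify these functions with the associated multipliers. Finally, we define the \emph{dielectric function} and the \emph{screened density} by
\begin{equation}\label{eq:eps}
\boxed{\eps(k)=1+\alpha\zeta B_\Lambda(k),\qquad\omega=\eps^{-1}n,}
\end{equation}
where $\zeta=(1-\alpha/\pi)^{-1}$.

\subsection{Static Pair Production}\label{sec:setting}
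The lowest energy at charge $q$ is
$$I(q)=\inf\{\cE(Q):\ Q\in\cK,\ \tr_0Q=q\}.$$
Let $\nu\in\cC_{\log}$ and let $\lambda\in(-1,1)$ be an eigenvalue of $D^\nu$, with spectral projection $\pp$ of rank $d$. We fix $-1<\mu_-<\lambda<\mu_+<1$ such that $D^\nu$ has no other spectrum in $[\mu_-,\mu_+]$.

Let $\Sigma_j=\operatorname{diag}(\sigma_j,\sigma_j)$, where the $\sigma_j$ are the Pauli matrices. The time reversal $\cT\psi=\Sigma_2\overline\psi$ is antiunitary and commutes with $D^\nu$, and $\cT^2=-1$. Since $\Sigma_2$ is antisymmetric, $\psi(x)$ and $\cT\psi(x)$ are orthogonal vectors of the same length, for every $x$. In particular $d$ is even (Kramers degeneracy).

Taking $\mu=\mu_-$, we define
$$Q^\nu=\Ql(\nu),\qquad q_0=\tr_0Q^\nu,\qquad\rren=\lim_{\Lambda\to\infty}\big(\rho_{\QlL(\nu)}-B_\Lambda\nu\big).$$
The limit exists weakly in $\cC$, see \eqref{eq:rren} below. It is the renormalized polarization density of the non-interacting vacuum; compare with \cite{HS}. For $z\in[0,1]$, we introduce the quadratic form
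$$h=zV_\rren-R_{Q^\nu}+\frac{1-z}\pi V_\nu$$
and the finite-dimensional problems
\begin{equation}\label{eq:eff}
e_j=\min_{\substack{0\le\Gamma\le\pp\\ \tr\Gamma=j}}\cF(\Gamma),\qquad\cF(\Gamma)=\tr(h\Gamma)+\frac z2\|\rho_\Gamma\|_\cC^2-\frac12X(\Gamma).
\end{equation}
Note that the direct term is screened and the exchange term is not.

\subsection{Statement of the Results}
We start with the two results that do not require $\alpha$ to be small.

\begin{theorem}[Screening]\label{thm:screen}
Let $\theta,M>0$. There is a constant $C=C(\theta,M)$ with the following property. Let $\alpha\ge0$, $\mu\in(-1,1)$, $\Lambda\ge1$ and $n\in\cC$ satisfy
$$|\mu|+\frac{\pi\alpha}4\le1-\theta,\qquad\|\omega\|_\cC\le M.$$
Then $\cE_\mu$ has a minimizer on $\cK$. Every minimizer $Q$ solves \eqref{eq:scf} and satisfies
\begin{equation}\label{eq:screen1}
\Big|\cE_\mu(Q)+\frac\zeta2D(n,\cB\omega)\Big|+\|Q-\zeta G_\omega\|_{1/2}+\|Q\|_{1/3}\le C.
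\end{equation}
Moreover, the total density is
\begin{equation}\label{eq:screen2}
\boxed{n-\alpha\rho_Q=\eps^{-1}(n-\alpha r)\qquad\text{with }\|r\|_\cC\le C.}
\end{equation}
\end{theorem}

\begin{remark}
For $\mu=0$, every $\alpha<4/\pi$ is allowed. Only the screened density is assumed to be bounded, and $n$ may diverge with $\Lambda$. For instance, let $n=\eps(0)\nu$ with $\nu\in\cC_{\log}$. Then $\omega=\nu+\alpha\zeta\eps^{-1}U_\Lambda\nu$ is bounded in $\cC$, and $\eps(0)/\eps(k)\le C\log(2+|k|)$ by \eqref{eq:U}. Hence
$$\big\|\log(2+|\nabla|)^{-1}(n-\alpha\rho_Q-\nu)\big\|_\cC\le C\frac{\alpha}{\eps(0)}.$$
The right side tends to $0$ when $\alpha\to0$, and also when $\Lambda\to\infty$ at fixed $\alpha$.
\end{remark}

\begin{theorem}[Exact charge renormalization]\label{thm:charge}
Let $0\le\alpha<4/\pi$ and $\Lambda\ge1$. There is a number $B_{\alpha,\Lambda}>0$, defined in \eqref{eq:Balpha}, such that the following holds. For all $n\in\cC\cap L^1(\R^3)$, all stationary $Q\in\cK$ and all real Schwartz functions $f$ with $f(0)=1$,
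\begin{equation}\label{eq:charge}
\boxed{\lim_{R\to\infty}\int_{\R^3}f(x/R)\,(n-\alpha\rho_Q)(x)\,dx=\frac{\int n-\alpha\tr_0Q}{1+\alpha B_{\alpha,\Lambda}}.}
\end{equation}
Furthermore, with a universal constant $C$,
\begin{equation}\label{eq:Bestimate}
\Big|B_{\alpha,\Lambda}-\frac{B_\Lambda}{1-\alpha/\pi}\Big|\le\frac{C\alpha}{1-\pi\alpha/4}.
\end{equation}
\end{theorem}

\begin{remark}
The theorem applies to every solution of \eqref{eq:scf}, hence to atoms and molecules as well as to the vacuum. If $\rho_Q$ is integrable, the left side of \eqref{eq:charge} is $\int(n-\alpha\rho_Q)$.
\end{remark}

We turn to weak interactions.

\begin{theorem}[Uniqueness at weak coupling]\label{thm:weak}
Let $\nu\in\cC$ and $\mu\in(-1,1)\setminus\sigma(D^\nu)$. There exist $\alpha_0,\eta,C>0$ and $\Lambda_0\ge2$ such that, whenever
$$0\le\alpha\le\alpha_0,\qquad\Lambda\ge\Lambda_0,\qquad\|\omega-\nu\|_\cC\le\eta,$$
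equation \eqref{eq:scf} has exactly one solution $Q\in\cK$. It is the unique minimizer of $\cE_\mu$, and $\mu\notin\sigma(D_Q)$. For all $\nu'$ with $\|\nu'-\nu\|_\cC\le\eta$,
\begin{equation}\label{eq:weak}
\|Q-\QlL(\nu')\|_{1/3}+\frac{\|Q-\QlL(\nu')\|_{1/2}}{\sqrt{\log\Lambda}}\le C\big(\alpha+\|\omega-\nu'\|_\cC\big).
\end{equation}
\end{theorem}

\begin{corollary}[First order charge renormalization]\label{cor:first}
Let $\mu\in(-1,1)$.

\textup{(i)} Let $n\in\cC$, $L\in[0,\infty)$ and $z=(1+\frac{2L}{3\pi})^{-1}$. Assume that $\mu\notin\sigma(D^{zn})$. If $\alpha\to0$, $\Lambda\to\infty$ and $\alpha\log\Lambda\to L$, then \eqref{eq:scf} eventually has a unique solution $Q$, and $\|Q-\Ql(zn)\|_{1/3}\to0$.

\textup{(ii)} Let $\nu\in\cC_{\log}$ with $\mu\notin\sigma(D^\nu)$, and let $n=(1+\alpha B_\Lambda)\nu$. For all small $\alpha$ and all large $\Lambda$, with no relation between them, \eqref{eq:scf} has a unique solution $Q$, and
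$$\boxed{\|Q-\QlL(\nu)\|_{1/3}\le C\alpha.}$$
\end{corollary}

\begin{remark}
In \cite[Theorem 1]{Sabin}, $L$ is small, $\log(2+|k|)\widehat n$ is square integrable, and uniqueness holds in a ball. The estimates there are in a stronger norm, adapted to that regularity. By uniqueness, the two solutions agree when both theorems apply.
\end{remark}

For pair production we consider sequences of parameters such that
\begin{equation}\label{eq:regime}
\alpha\to0,\qquad\alpha\Lambda\to\infty,\qquad\frac1{1+\alpha B_\Lambda}\to z\in[0,1].
\end{equation}
The value $z=0$ corresponds to $\alpha\log\Lambda\to\infty$.

\begin{theorem}[Energy of the charge sectors]\label{thm:pair}
In the setting of Section \ref{sec:setting}, assume \eqref{eq:regime} and
$$\nur:=\frac n{1+\alpha B_\Lambda}\longrightarrow\nu\quad\text{in }\cC_{\log}.$$
Assume also that the spectrum of $D^\nur$ in $[\mu_-,\mu_+]$ is a single point $\lambda(\nur)$, which is eventually true if $d=2$. Then, for $j=0,\dots,d$,
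\begin{equation}\label{eq:pair}
\boxed{I(q_0+j)-I(q_0)=j\lambda(\nur)+\alpha e_j+o(\alpha).}
\end{equation}
If $d=2$, let $\phi$ be a normalized eigenfunction of $D^\nu$ for $\lambda$ and $J=\||\phi|^2\|_\cC^2$. Then $e_1=c_1$ and $e_2=c_1+c_2$, where
\begin{equation}\label{eq:c}
c_1=\langle\phi,h\phi\rangle-\frac{1-z}2J,\qquad c_2=c_1+zJ.
\end{equation}
\end{theorem}

The proof shows that the function $F$ of \cite{Sabin} is $I(q_0+d)-I(q_0)$. The expansion \eqref{eq:pair} also determines the charge of the true ground state.

\begin{corollary}[Thresholds]\label{cor:thr}
Assume that $\lambda=0$, $d=2$ and $v:=\langle\phi,V_\nu\phi\rangle>0$. There is $\eta>0$ such that the following holds. In the regime \eqref{eq:regime}, let
$$n=(1+\alpha B_\Lambda)(1+\alpha t)\,\nu,\qquad|\alpha t|\le\eta,\qquad t\to t_\infty\in[-\infty,+\infty],$$
where $vt_\infty\notin\{c_1,c_2\}$. Then, eventually, for every minimizer $Q$ of $\cE$ on $\cK$, the operator $Q+P^0_-$ is a projection and
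$$\tr_0Q=\begin{cases}q_0&\text{if }vt_\infty<c_1,\\ q_0+1&\text{if }c_1<vt_\infty<c_2,\\ q_0+2&\text{if }vt_\infty>c_2.\end{cases}$$
\end{corollary}

Thus, for $z>0$, the second electron needs a strictly stronger field than the first. The relative width of the intermediate window is asymptotic to $\alpha zJ/v$, where $\alpha z$ is the physical coupling constant. In contrast, the window can lie on either side of the value $1+\alpha B_\Lambda$.

\begin{proposition}[Both signs occur]\label{prop:sign}
Let $z_0\in(0,1]$ and choose a sign $\pm$. There is $\nu\in C^\infty_c(\R^3)$ satisfying the assumptions of Corollary \ref{cor:thr} such that $\pm c_1>0$ and $\pm c_2>0$ for all $z\in[z_0,1]$.
\end{proposition}

\section{Proofs}

Unless we say otherwise, constants do not depend on $\Lambda$. We write $\langle A,B\rangle=\tr(A^*B)$ and $\cL Q=KQ+QK$. Then $\langle Q,\cL Q\rangle=2\|Q\|_{1/2}^2$ for self-adjoint $Q$, and
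$$\cL G_\tau=(\Pi V_\tau\Pi)_\od.$$
For $Q\in\cK$ we put $N=SQ_\dg$. The operator $P=Q+P^0_-$ satisfies $P-P^2=N-Q^2$. Hence $Q^2\le N\le1$, and $N=Q^2$ if $P$ is a projection. Also, $\tr_0(D^0Q)=\tr(KN)$.

\subsection{Preliminary estimates}
Symmetric perturbations of $D^0$ are measured in the norm
$$\tn A=\|AK^{-2/3}\|+\|A_\od K^{-2/3}\|_{\gS_2}.$$
By interpolation,
\begin{equation}\label{eq:interp}
\|K^{-1/3}AK^{-1/3}\|+\|K^{-1/3}A_\od K^{-1/3}\|_{\gS_2}\le\tn A.
\end{equation}
We use the Kato-Seiler-Simon inequality $\|f(x)g(-i\nabla)\|_{\gS_p}\le C\|f\|_{L^p}\|g\|_{L^p}$ for $p\ge2$ \cite[Theorem 4.1]{Simon}, and the elementary bounds
\begin{equation}\label{eq:m}
|1-S_+S_-|\le\frac{C|k|}{E_++E_-},\qquad E_++E_-\simeq|\ell|+E(k),\qquad|m_k(\ell)|\le\frac{C|k|}{(|\ell|+E(k))^2}.
\end{equation}

\begin{lemma}\label{lem:basic}
Let $\tau\in\cC$ and let $Q$ be self-adjoint. Then
\begin{gather}
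|V_\tau|\le C\|\tau\|_\cC K^{1/2},\qquad\tn{V_\tau}\le C\|\tau\|_\cC,\qquad\lim_{\Lambda\to\infty}\tn{V_\tau-\Pi V_\tau\Pi}=0,\label{eq:V}\\
\tn{R_Q}\le C\|Q\|_{1/3},\qquad\|R_QK^{-1}\|_{\gS_2}\le2\|Q\|_0,\label{eq:R}\\
\|G_\tau\|_{1/3}+\|K^{1/2}G_\tau\|\le C\|\tau\|_\cC.\label{eq:G}
\end{gather}
If $\|\tau\|_\cC\le M$, $\eta>0$ and $0\le N\le1$, then
\begin{equation}\label{eq:clr}
\tr(|V_\tau|N)\le\eta\tr(K^{2/3}N)+C(\eta,M).
\end{equation}
\end{lemma}

\begin{proof}
We have $\|V_\tau\|_{L^6}\le C\|\nabla V_\tau\|_{L^2}=C\|\tau\|_\cC$ and $H^{1/2}\subset L^3$. So $\|V_\tau K^{-1/2}\|\le C\|\tau\|_\cC$, which implies the first bound. The operator $V_\tau K^{-2/3}$ is in $\gS_6$, and by \eqref{eq:m},
$$\|(V_\tau)_\od K^{-2/3}\|_{\gS_2}^2\le C\int|k|^2|\widehat{V_\tau}(k)|^2dk\int E(p)^{-10/3}dp\le C\|\tau\|_\cC^2.$$
This gives the rest of \eqref{eq:V}, the limit following from compactness. For \eqref{eq:R}, fix $x$ and apply Hardy's inequalities to the function $Q(x,\cdot)$: the operators $K^{-2/3}|x-\cdot|^{-2/3}$ and $|x-\cdot|^{-1/3}K^{-1/3}$ are bounded, and $\|K^{-1}|x-\cdot|^{-1}\|\le2$.

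The bound on $\|G_\tau\|_{1/3}$ follows from \eqref{eq:m} as above. The Fourier kernel of $K^{1/2}G_\tau$ is at most $Cg(p-q)E(p)^{-3/4}E(q)^{-3/4}$, where $g=|k||\widehat{V_\tau}|\in L^2$. This kernel defines an operator of norm at most $C\|g\|_{L^2}$, because $H^{3/4}\subset L^4$.

Finally, $|V_\tau|-\eta K^{2/3}$ is bounded above by \eqref{eq:V}. By the Birman-Schwinger principle it has at most $\eta^{-6}\||V_\tau|^{1/2}K^{-1/3}\|_{\gS_{12}}^{12}\le C(\eta,M)$ positive eigenvalues. The trace of its positive part is therefore bounded, which is \eqref{eq:clr}.
\end{proof}

We call $A$ \emph{admissible} if $A=\Pi(V_\sigma+R_Y)\Pi$ with $\sigma\in\cC$ and $Y=Y^*=\Pi Y\Pi\in\gS_2$. Then $A\in\gS_6$ and $A_\od\in\gS_2$.

\begin{lemma}\label{lem:lin}
Let $A$ be admissible, $H=D^0+A$ and $Q\in\cK$.

\textup{(a)} Let $\mu\in(-1,1)$ and $P=\chi_{(-\infty,\mu)}(H)$. Then $P-P^0_-\in\cK$. The blocks $\Gamma^{++}=P^\perp\Gamma P^\perp$ and $\Gamma^{--}=P\Gamma P$ of $\Gamma=Q+P^0_--P$ are trace class, $\Gamma^{++}-\Gamma^{--}\ge\Gamma^2$, and for all $\lambda\in\R$,
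\begin{equation}\label{eq:blocks}
\tr_0((H-\lambda)\Gamma)=\tr\big((H-\lambda)(\Gamma^{++}+\Gamma^{--})\big).
\end{equation}
In particular, $\tr_0((H-\mu)\Gamma)\ge\tr(|H-\mu|\Gamma^2)$.

\textup{(b)} If $Q+P^0_-$ commutes with $H$, then
\begin{equation}\label{eq:comm}
\cL Q_\od+A_\od+S[A,Q]_\od=0.
\end{equation}
Consequently, for all $\tau\in\cC$,
\begin{equation}\label{eq:Phi}
D(\tau,\rho_Q)+\langle G_\tau,A_\od\rangle=\Phi_\tau(A,Q):=\tr(V_\tau Q_\dg)-\tr(G_\tau S[A,Q]).
\end{equation}
\end{lemma}

\begin{proof}
Let $g$ be a Lipschitz function equal to $1$ on $(-\infty,-\frac12]$ and to $0$ on $[\frac12,\infty)$. Since $A$ is compact, $P-g(H)$ and $g(D^0+A_\dg)-P^0_-$ have finite rank. Since $A_\od\in\gS_2$, we have $g(H)-g(D^0+A_\dg)\in\gS_2$. Hence $P-P^0_-\in\gS_2$. By \cite[Lemma 1]{HLS1}, two projections with Hilbert-Schmidt difference define the same class of Hilbert-Schmidt operators with trace class diagonal blocks, and the same generalized trace on this class. This gives (a), the inequality being $Q^2\le N$ with $P$ in place of $P^0_-$.

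Equation \eqref{eq:comm} is the off-diagonal part of $S[SK+A,Q-S/2]=0$. Pairing it with $G_\tau$ gives \eqref{eq:Phi}.
\end{proof}

By \eqref{eq:interp} and Lemma \ref{lem:basic},
\begin{equation}\label{eq:Phibound}
|\tr(V_\tau Q_\dg)|+|\Phi_\tau(A,Q)|\le C\|\tau\|_\cC\big(\tr(K^{2/3}N)+\tn A\,\|Q\|_{1/3}\big).
\end{equation}
For differences of projections we have $Q_\dg=SQ^2$. On such operators, $\Phi_\tau$ is Lipschitz on bounded sets for the norms $\tn A$ and $\|Q\|_{1/3}$, with constant $C\|\tau\|_\cC$.

The map $Q\mapsto R_Q$ preserves the variable $k$. In the variable $\ell$, it is the convolution $\cI$ with $(2\pi^2|\ell|^2)^{-1}$. The next lemma is the source of the factor $\zeta$.

\begin{lemma}[Exchange term of the linear response]\label{lem:key}
The function
$$d_k=\ind_{\Omega_k}\Big(\cI m_k-\frac1\pi(E_++E_-)m_k\Big)$$
satisfies
\begin{equation}\label{eq:dk}
\int\frac{|d_k|^2}{E_++E_-}\,d\ell+\int|d_k|\,|m_k|\,d\ell\le C|k|^2.
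\end{equation}
Consequently $\Pi R_{G_\tau}\Pi=\frac1\pi(\Pi V_\tau\Pi)_\od+\Delta_\tau$, where, for self-adjoint $Y$ and $\sigma\in\cC$,
\begin{equation}\label{eq:Delta}
|\langle\Delta_\tau,Y\rangle|\le C\|\tau\|_\cC\|Y\|_{1/2},\qquad|\langle\Delta_\tau,G_\sigma\rangle|\le C\|\tau\|_\cC\|\sigma\|_\cC.
\end{equation}
\end{lemma}

\begin{proof}
Let $a=E(k)$. On $\Omega_k$, the algebra of the Dirac matrices gives
$$m_k=\frac{\frac12\big(|k|^2-(E_+-E_-)^2\big)-i\Sigma\cdot(k\times\ell)-(\alp\cdot k)\beta}{2E_+E_-(E_++E_-)}.$$
We compare it with $g_k(\ell)=-i\Sigma\cdot(k\times\ell)/(4|\ell|^3)$. By homogeneity and rotation invariance, $\cI(\ell/|\ell|^3)=c\,\ell/|\ell|^2$ for some constant $c$. The divergences of $\ell/|\ell|^3$ and $\ell/|\ell|^2$ are $4\pi\delta_0$ and $|\ell|^{-2}$, so $c=2/\pi$. Therefore
\begin{equation}\label{eq:eigen}
\cI g_k=\frac1\pi\,2|\ell|\,g_k.
\end{equation}

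Since $|E_\pm-|\ell||\le a$, we have $|m_k-g_k|\le C|k|a|\ell|^{-3}$ for $2a\le|\ell|\le\Lambda/2$. Elsewhere we use $|m_k|+|g_k|\le C|k||\ell|^{-2}$. Thus, for all $\ell\ne0$,
$$|m_k-g_k|\le\frac{C|k|}{|\ell|^2}w(\ell),\qquad w(\ell)=\Big(\frac a{|\ell|}\Big)^{1/2}+\Big(\frac{|\ell|}\Lambda\Big)^{1/2}.$$
For $1<s<3$, $\cI|\ell|^{-s}$ is a finite multiple of $|\ell|^{1-s}$. Hence $|\cI(m_k-g_k)|\le C|k|w/|\ell|$. For $|\ell|\ge a$, the same bound holds for $(E_++E_-)m_k-2|\ell|g_k$. By \eqref{eq:eigen},
$$|d_k|\le C|k|\,w(\ell)/|\ell|\qquad\text{for }|\ell|\ge a.$$
For $|\ell|\le a$, \eqref{eq:m} gives directly $|d_k|\le C|k|/a$. As $d_k$ vanishes for $|\ell|>\Lambda$, the left side of \eqref{eq:dk} is at most
$$C|k|^2\Big(1+\int_{a\le|\ell|\le\Lambda}\frac{w+w^2}{|\ell|^3}\,d\ell\Big)\le C|k|^2.$$
The kernel of $\Delta_\tau$ is $(2\pi)^{-3/2}\widehat{V_\tau}(k)d_k(\ell)$, so \eqref{eq:Delta} follows from the Cauchy-Schwarz inequality.
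\end{proof}

\subsection{Proof of Theorem \ref{thm:screen}}
In this section, constants depend only on $\theta$ and $M$. We set $G=\zeta G_\omega$ and $\gamma=Q-G$. By \eqref{eq:eps}, $n=\omega+\alpha\rho_G$.

\subsubsection{Completing the square}
Let $\mathfrak q(Y)=\|Y\|_{1/2}^2-\frac\alpha2X(Y)$. By \eqref{eq:kato},
$$\mathfrak q(Y)\ge(1-\pi\alpha/4)\|Y\|_{1/2}^2.$$
For $Q\in\cK$, we can write
\begin{multline*}
\cE_\mu(Q)=\tr K(N-Q^2)+\mathfrak q(Q)-\langle(V_\omega)_\od,Q\rangle-\tr((\mu+V_\omega)Q_\dg)\\
+\frac\alpha2\|\rho_\gamma\|_\cC^2-\frac\alpha2\|\rho_G\|_\cC^2.
\end{multline*}
By Lemma \ref{lem:key} and the definition of $\zeta$, the gradient of $\mathfrak q$ at $G$ is
$$\cL G-\alpha\Pi R_G\Pi=(\Pi V_\omega\Pi)_\od-\alpha\zeta\Delta_\omega.$$
Expanding $\mathfrak q$ around $G$, we obtain the identity
\begin{equation}\label{eq:square}
\cE_\mu(Q)-\cE_*=\tr K(N-Q^2)+\mathfrak q(\gamma)+\frac\alpha2\|\rho_\gamma\|_\cC^2-\alpha\zeta\langle\Delta_\omega,\gamma\rangle-\tr((\mu+V_\omega)Q_\dg),
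\end{equation}
where
$$\cE_*=-\frac12D(n,\rho_G)-\frac{\alpha\zeta}2\langle\Delta_\omega,G\rangle=-\frac\zeta2D(n,\cB\omega)+O(1).$$

Let $T=\tr K(N-Q^2)+\|\gamma\|_{1/2}^2$. By \eqref{eq:G}, for every $\eta>0$,
\begin{equation}\label{eq:N}
\tr N\le\tr(K^{2/3}N)\le\tr K(N-Q^2)+\|\gamma+G\|_{1/3}^2\le(1+\eta)T+C_\eta.
\end{equation}
We have $|\tr((\mu+V_\omega)Q_\dg)|\le\tr((|\mu|+|V_\omega|)N)$. By \eqref{eq:clr}, \eqref{eq:Delta} and \eqref{eq:N}, the last two terms of \eqref{eq:square} are thus bounded in absolute value by $(|\mu|+\theta/2)T+C$. Hence
\begin{equation}\label{eq:coercive}
\cE_\mu(Q)-\cE_*\ge\frac\theta2T+\frac\alpha2\|\rho_\gamma\|_\cC^2-C\qquad\text{for all }Q\in\cK.
\end{equation}

\subsubsection{A trial state}
Take $Q=\frac12\sin(2G)+S\sin^2G$. Since $G$ anticommutes with $S$, we have $Q^2=\sin^2G=SQ_\dg$. So $Q+P^0_-$ is a projection and $Q\in\cK$. Moreover $\gamma=GWG$, where
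$$W=\frac{\frac12\sin(2G)-G}{G^2}-S\,\frac{\sin^2G}{G^2}$$
is bounded by a universal constant. By \eqref{eq:V} and \eqref{eq:G},
$$\|\gamma\|_{1/2}\le C\|K^{1/2}G\|\,\|G\|_0\le C,\qquad|\tr(V_\tau\gamma)|\le C\tr(G|V_\tau|G)\le C\|\tau\|_\cC.$$
The second bound means that $\|\rho_\gamma\|_\cC\le C$. Now \eqref{eq:square} gives $\inf\cE_\mu\le\cE_*+C$. Together with \eqref{eq:coercive} and \eqref{eq:N}, this shows that any minimizer satisfies \eqref{eq:screen1} and
\begin{equation}\label{eq:apriori}
\tr(K^{2/3}N)+\alpha\|\rho_\gamma\|_\cC^2\le C.
\end{equation}

\subsubsection{Existence of a minimizer}
For $\mu=0$, existence is proved in \cite{HLS2}. Here is an argument for general $\mu$. Let $(Q_j)$ be a minimizing sequence, and let $N_j=S(Q_j)_\dg$. By \eqref{eq:N} and \eqref{eq:coercive}, we may assume that $Q_j\rightharpoonup Q\in\cK$ in $\gS_2$ and $N_j\rightharpoonup N$ weakly-$*$ in $\gS_1$. Then $\rho_{Q_j}\rightharpoonup\rho_Q$ in $\cC$, so the two terms of $\cE_\mu$ involving the density are lower semi-continuous.

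Let $\Gamma_j=Q_j-Q$ and $W=(K-\mu S)^{1/2}$. Let $F$ be a projection of finite rank in $\gH_\Lambda$. Since $N_j\ge Q_j^2$,
\begin{align*}
\tr_0((D^0-\mu)Q_j)&\ge\tr(FWN_jW)+\|Q_jWF^\perp\|_{\gS_2}^2\\
&\ge\tr(FWNW)+\|\Gamma_jWF^\perp\|_{\gS_2}^2+o(1).
\end{align*}
The operator $\Gamma_jWFW^{-1}$ is a finite sum of terms $|u_j\rangle\langle g|$ with $u_j\rightharpoonup0$ in $\gH_\Lambda$. The exchange energy of such a term is $\langle u_j,\Pi V_{|g|^2}\Pi u_j\rangle$, which tends to $0$ by compactness. By \eqref{eq:kato},
$$X(Q_j)=X(Q)+X(\Gamma_j)+o(1)\le X(Q)+\frac\pi{2(1-|\mu|)}\|\Gamma_jWF^\perp\|_{\gS_2}^2+o(1).$$
Recall that $\pi\alpha/4<1-|\mu|$. Letting $j\to\infty$ and then $F\to\Pi$, we find that $Q$ is a minimizer.

For $Q,Q+\Gamma\in\cK$, we have
\begin{equation}\label{eq:expand}
\cE(Q+\Gamma)-\cE(Q)=\tr_0(D_Q\Gamma)+\frac\alpha2\|\rho_\Gamma\|_\cC^2-\frac\alpha2X(\Gamma).
\end{equation}
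Since $\cK$ is convex, any minimizer $Q$ of $\cE_\mu$ also minimizes $Q'\mapsto\tr_0((D_Q-\mu)Q')$ on $\cK$. By \eqref{eq:blocks}, this property is equivalent to \eqref{eq:scf}.

\subsubsection{The density}
Let $Q$ be a minimizer. Then $D_Q=D^0+A$ with
$$A=\Pi(V_{\alpha\rho_\gamma-\omega}-\alpha R_Q)\Pi,$$
and $\tn A\le C$ by \eqref{eq:screen1} and \eqref{eq:apriori}. By Lemma \ref{lem:key},
$$\langle G_\tau,A_\od\rangle=D\big(\tau,\cB(\alpha\rho_\gamma-\omega)\big)-\frac\alpha\pi\big(D(\tau,\rho_Q)-\tr(V_\tau Q_\dg)\big)-\alpha\langle\Delta_\tau,Q\rangle.$$
We insert this in \eqref{eq:Phi} and use $\rho_Q=\rho_\gamma+\zeta\cB\omega$. The terms containing $\cB\omega$ cancel, and $r:=\eps\rho_\gamma$ satisfies
\begin{equation}\label{eq:r}
\zeta^{-1}D(\tau,r)=\Phi_\tau(A,Q)+\alpha\langle\Delta_\tau,\gamma+G\rangle-\frac\alpha\pi\tr(V_\tau Q_\dg).
\end{equation}
By \eqref{eq:Phibound}, \eqref{eq:Delta} and \eqref{eq:apriori}, the right side is at most $C\|\tau\|_\cC$. Hence $\|r\|_\cC\le C$. Since $n-\alpha\rho_Q=\omega-\alpha\rho_\gamma$, this is \eqref{eq:screen2}.\qed

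\subsection{Proof of Theorem \ref{thm:charge}}
In this section, constants may depend on $\alpha$, $\Lambda$, $n$, $Q$ and $f$, except in \eqref{eq:Bestimate}.

\subsubsection{The constant $B_{\alpha,\Lambda}$}
On off-diagonal Hilbert-Schmidt operators on $\gH_\Lambda$, define
$$\cM Y=\cL Y-\alpha(\Pi R_Y\Pi)_\od.$$
This map preserves $k$. To describe its fibers, let $\cP_k$ be the orthogonal projection $y\mapsto\frac12\ind_{\Omega_k}(y-S_+yS_-)$ on the space of square integrable matrix-valued functions of $\ell\in B(0,\Lambda)$. The fiber of $\cM$ is $\cM_k=\cP_k(E_++E_--\alpha\cI)\cP_k$, acting on the range of $\cP_k$. Kato's inequality says that $\cI\le\frac\pi2E_\pm$. Hence
\begin{equation}\label{eq:Mk}
\cM_k\ge(1-\pi\alpha/4)(E_++E_-).
\end{equation}
Let $b_k=(E_++E_-)m_k$ and $y_k=\cM_k^{-1}b_k$. We define the radial function
$$\widetilde B(k)=\frac{\langle b_k,y_k\rangle}{2\pi^2|k|^2}.$$
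We have $\cM_k(\zeta m_k)=b_k-\alpha\zeta\cP_kd_k$. Using this twice, we get
$$\langle b_k,y_k\rangle=\zeta\langle b_k,m_k\rangle+\alpha\zeta^2\langle m_k,d_k\rangle+\alpha^2\zeta^2\langle\cP_kd_k,\cM_k^{-1}\cP_kd_k\rangle.$$
The first term is $2\pi^2|k|^2\zeta B_\Lambda(k)$. By \eqref{eq:dk} and \eqref{eq:Mk}, $|\widetilde B(k)-\zeta B_\Lambda(k)|$ is bounded by the right side of \eqref{eq:Bestimate}.

We now let $k\to0$. If $y=\cM_k^{-1}b$, then $(E_++E_-)y=b+\alpha\cP_k\cI y$. On the ball $B(0,\Lambda)$, the operator $\cI$ maps $L^2$ to $L^6$ and $L^6$ to $L^\infty$. Therefore $\|y\|_{L^\infty}+\|\cI y\|_{L^\infty}\le C\|b\|_{L^\infty}$, uniformly in $k$. In particular,
\begin{equation}\label{eq:yk}
\|y_k\|_{L^\infty}+\|\cI y_k\|_{L^\infty}\le C|k|.
\end{equation}
Let $e=k/|k|$ and $b^e(\ell)=\frac12S(\ell)\,e\cdot\nabla S(\ell)$. The set $B(0,\Lambda)\setminus\Omega_k$ has measure $O(|k|)$, and the symbol $S$ is smooth. Thus
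$$\big\||k|^{-1}b_k-b^e\big\|_{L^2}\le C|k|^{1/2},\qquad\|(\cP_k-\cP_0)y\|_{L^2}\le C|k|^{1/2}\|y\|_{L^\infty}.$$
The number $\langle b,\cM_k^{-1}b\rangle$ is the maximum of $2\operatorname{Re}\langle b,y\rangle-\langle y,(E_++E_--\alpha\cI)y\rangle$ over the range of $\cP_k$. We use $\cP_0y_k/|k|$ as a trial function in the problem for $(0,b^e)$, and $\cP_k\cM_0^{-1}b^e$ in the problem for $(k,b_k/|k|)$. This gives
\begin{equation}\label{eq:Balpha}
|\widetilde B(k)-B_{\alpha,\Lambda}|\le C|k|^{1/2},\qquad\text{where }B_{\alpha,\Lambda}:=\frac{\langle b^e,\cM_0^{-1}b^e\rangle}{2\pi^2}.
\end{equation}
The number $B_{\alpha,\Lambda}$ is positive and independent of $e$, and \eqref{eq:Bestimate} follows.

\subsubsection{The charge at infinity}
Let $\varrho=n-\alpha\rho_Q\in\cC$ and $A=D_Q-D^0$. Equation \eqref{eq:comm} reads
$$\cM Q_\od=(\Pi V_\varrho\Pi)_\od+\alpha(\Pi R_{Q_\dg}\Pi)_\od-S[A,Q]_\od.$$
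Let $f_R=f(\cdot/R)$. We pair this equation with $Y_R=\cM^{-1}(\Pi f_R\Pi)_\od$, whose kernel is $(2\pi)^{-3/2}\widehat{f_R}(k)y_k(\ell)$, and obtain
\begin{equation}\label{eq:paired}
\int f_R\,\rho_{Q_\od}=\int\widetilde B\,\overline{\widehat{f_R}}\,\widehat\varrho\,dk+\alpha\tr(R_{Y_R}Q_\dg)-\tr(Y_RS[A,Q]).
\end{equation}
By \eqref{eq:yk} and the Schur test,
$$\|Y_R\|+\|\Pi R_{Y_R}\Pi\|\le C\int|k||\widehat{f_R}|\,dk=\frac CR,\qquad\|Y_R\|_{\gS_2}^2\le C\int|k|^2|\widehat{f_R}|^2dk=CR.$$
So $Y_R$ is bounded in $\gS_3$, and it tends to $0$ weakly in this space. Now $A\in\gS_6$ and $Q\in\gS_2$, hence $[A,Q]\in\gS_{3/2}$. Also $Q_\dg\in\gS_1$. Therefore the last two terms of \eqref{eq:paired} tend to $0$.

By \eqref{eq:Balpha}, the first term on the right of \eqref{eq:paired} differs from $B_{\alpha,\Lambda}\int f_R\varrho$ by at most
$$C\int|k|^{3/2}|\widehat{f_R}(k)|\,\frac{|\widehat\varrho(k)|}{|k|}\,dk.$$
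This tends to $0$, because $|k|^{3/2}|\widehat{f_R}|$ has constant $L^2$ norm and concentrates at the origin. Finally, $n$ and $\rho_{Q_\dg}$ are integrable, so
$$\int f_R\varrho=\int n-\alpha\tr_0Q-\alpha B_{\alpha,\Lambda}\int f_R\varrho+o(1).$$
This is \eqref{eq:charge}.\qed

\subsection{Proof of Theorem \ref{thm:weak}}

\subsubsection{Stability of the linear problem}

\begin{lemma}\label{lem:lip}
Let $\nu\in\cC$ and $\mu\in(-1,1)\setminus\sigma(D^\nu)$. There are $\eta_0,C>0$ with the following property. Let each of $A$ and $A'$ be either admissible or equal to $-V_\nu$, and assume that $\tn{A+V_\nu}\le\eta_0$ and $\tn{A'+V_\nu}\le\eta_0$. Let $H=D^0+A$ and $Q=\chi_{(-\infty,\mu)}(H)-P^0_-$, and define $H'$ and $Q'$ similarly. Then
\begin{gather}
C^{-1}K^s\le|H-\mu|^s\le CK^s\qquad\text{for }0\le s\le2,\label{eq:gap}\\
\|Q\|_{1/3}\le C,\qquad\|Q'-Q\|_{1/3}\le C\tn{A'-A}.\label{eq:lip}
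\end{gather}
If $A$ and $A'$ are admissible for the same cut-off and $A'-A=\Pi V_\sigma\Pi$, then
\begin{equation}\label{eq:resp}
\|\rho_{Q'-Q}+\cB\sigma\|_\cC\le C\|\sigma\|_\cC.
\end{equation}
\end{lemma}

\begin{proof}
The norms $\|(D^\nu-\mu)u\|$ and $\|Ku\|$ are equivalent on $H^1$. For small $\eta_0$, this gives \eqref{eq:gap} with $s=2$. The other values of $s$ follow by operator monotonicity.

The norm $\|Q\|_{1/3}$ is finite. For admissible $A$ this is Lemma \ref{lem:lin}. For $A=-V_\nu$, Theorem \ref{thm:screen} with $\alpha=0$ shows that $\|\QlL(\nu)\|_{1/3}$ is bounded. Moreover $\QlL(\nu)\to\Ql(\nu)$ strongly, since the resolvents converge in norm by \eqref{eq:V}.

Let $P=Q+P^0_-$, $P'=Q'+P^0_-$, $W=A'-A$, $a=|H-\mu|$ and $a'=|H'-\mu|$. The operator $Z=P^\perp P'$ solves the Sylvester equation
$$aZ+Za'=-P^\perp WP'=-P^0_+WP^0_--P^0_+WQ'+QWP'.$$
Left multiplication by $a$ and right multiplication by $a'$ are commuting positive operators on $\gS_2$, and $x^{1/3}/(x+y)\le(xy)^{-1/3}$. Using \eqref{eq:gap}, \eqref{eq:interp} and the fact that $P'$ commutes with $a'$, we find
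$$\|a^{1/3}Z\|_{\gS_2}\le\|a^{-1/3}P^\perp WP'a'^{-1/3}\|_{\gS_2}\le C\tn W\big(1+\|Q\|_{1/3}+\|Q'\|_{1/3}\big).$$
The same bound holds for $PP'^\perp$, hence for $\|Q'-Q\|_{1/3}$, because $Q'-Q=P^\perp P'-PP'^\perp$. We first take $A'=-V_\nu$ and decrease $\eta_0$, which gives $\|Q\|_{1/3}\le C$. The second part of \eqref{eq:lip} follows. Finally, \eqref{eq:resp} is obtained by subtracting the identities \eqref{eq:Phi} for $Q$ and $Q'$ and using the Lipschitz bound on $\Phi_\tau$.
\end{proof}

Let $G^\infty_\tau$ and $\Phi^\infty_\tau$ be defined as $G_\tau$ and $\Phi_\tau$, but without cut-off. The bound \eqref{eq:G} holds for $G^\infty_\tau$, and $G_\tau\to G_\tau^\infty$ for the norm $\|\cdot\|_{1/3}$. In the setting of Section \ref{sec:setting}, we apply \eqref{eq:Phi} to $\QlL(\nu)$ and let $\Lambda\to\infty$. By \eqref{eq:U} and \eqref{eq:lip}, the weak limit $\rren$ exists, and
\begin{equation}\label{eq:rren}
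D(\tau,\rren+U\nu)=\Phi^\infty_\tau(-V_\nu,Q^\nu)=\tr(V_\tau Q^\nu_\dg)+\tr(G^\infty_\tau S[V_\nu,Q^\nu]).
\end{equation}

\subsubsection{End of the proof}
Let $Q$ be a minimizer of $\cE_\mu$. By Theorem \ref{thm:screen},
\begin{equation}\label{eq:DQ}
D_Q=D^0-\Pi V_\omega\Pi+\alpha\Pi(V_{\eps^{-1}r}-R_Q)\Pi,\qquad\tn{V_{\eps^{-1}r}-R_Q}\le C.
\end{equation}
If $\alpha_0$ and $\eta$ are small and $\Lambda_0$ is large, Lemma \ref{lem:lip} applies to $D_Q$ and to $D^0-\Pi V_{\nu'}\Pi$. In particular $\mu\notin\sigma(D_Q)$, and the first term of \eqref{eq:weak} is bounded by \eqref{eq:lip}.

Let $Q'\in\cK$ be any solution of \eqref{eq:scf}, and let $\Gamma=Q'-Q$. By Lemma \ref{lem:lin} and \eqref{eq:gap},
$$\tr_0((D_Q-\mu)\Gamma)\ge c\|\Gamma\|_{1/2}^2,\qquad\tr_0((D_{Q'}-\mu)\Gamma)\le0.$$
Subtracting these inequalities, we get
$$c\|\Gamma\|_{1/2}^2\le\alpha X(\Gamma)-\alpha\|\rho_\Gamma\|_\cC^2\le\frac{\pi\alpha}2\|\Gamma\|_{1/2}^2.$$
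So $\Gamma=0$ if $\alpha_0<2c/\pi$. This is a variant of the stability criterion of \cite[Theorem 2]{HLS1}. Since every minimizer solves \eqref{eq:scf}, the minimizer is unique as well.

Now let $\Gamma=\QlL(\nu')-Q$ and $\sigma=\nu'-\omega+\alpha\eps^{-1}r$. The same argument gives
$$c\|\Gamma\|_{1/2}^2\le\tr_0\big((V_\sigma-\alpha R_Q)\Gamma\big)\le C\big(\|G_\sigma\|_{1/2}+\|\sigma\|_\cC+\alpha\|Q\|_{1/2}\big)\|\Gamma\|_{1/2}.$$
Here we used $\Gamma_\dg=S(\QlL(\nu')^2-Q^2)$ and \eqref{eq:interp} for the diagonal part. We have $2\|G_\sigma\|_{1/2}^2=D(\sigma,\cB\sigma)\le B_\Lambda\|\sigma\|_\cC^2$, and in the same way $\|Q\|_{1/2}\le C\sqrt{\log\Lambda}$ by \eqref{eq:screen1}. This completes the proof of \eqref{eq:weak}.\qed

\begin{proof}[Proof of Corollary \ref{cor:first}]
In case (i), $\eps(k)^{-1}\le1$ converges pointwise to $z$, so $\omega\to zn$ in $\cC$. We conclude by \eqref{eq:weak}, \eqref{eq:lip} and \eqref{eq:V}. For (ii), the relation $\zeta-1=\alpha\zeta/\pi$ shows that $\nur=n/(1+\alpha B_\Lambda)$ satisfies
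\begin{equation}\label{eq:omega}
\omega-\nur=\alpha\Big(\eps^{-1}U_\Lambda-\frac{1-\eps^{-1}}\pi\Big)\nur.
\end{equation}
By \eqref{eq:U}, $\|\omega-\nu\|_\cC\le C\alpha\|\nu\|_{\cC_{\log}}$, and Theorem \ref{thm:weak} applies.
\end{proof}

\subsection{Proof of Theorem \ref{thm:pair}}
We write $\lambda'=\lambda(\nur)$. In the regime \eqref{eq:regime}, $\Lambda\to\infty$ and $\eps(k)^{-1}\to z$ for every $k$. So $\eps^{-1}\to z$ strongly on $\cC$, and \eqref{eq:omega} gives
\begin{equation}\label{eq:omegalim}
\frac{\omega-\nur}\alpha\longrightarrow zU\nu-\frac{1-z}\pi\nu\qquad\text{in }\cC.
\end{equation}

\subsubsection{The reference state}
Let $Q_\pm$ be the solutions given by Theorem \ref{thm:weak} for $\mu=\mu_\pm$. By \eqref{eq:DQ} and Lemma \ref{lem:lip}, $Q_-\to Q^\nu$ and $Q_+\to Q^\nu+\pp$ for the norm $\|\cdot\|_{1/3}$. For a Hilbert-Schmidt difference of projections, $\tr_0Q=\tr Q^3$ is an integer \cite[Lemma 2]{HLS1}. Hence the charges of $Q_-$ and $Q_+$ are eventually $q_0$ and $q_0+d$. As $Q_\pm$ minimizes $\cE_{\mu_\pm}$,
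$$\cE(Q_-)=I(q_0),\qquad\cE(Q_+)=I(q_0+d).$$

Let $H=D_{Q_-}$. We pass to the limit in \eqref{eq:r} for $Q_-$ and compare with \eqref{eq:rren}. This shows that $r\rightharpoonup\rren+U\nu$ in $\cC$. By \eqref{eq:DQ} and \eqref{eq:omegalim},
\begin{equation}\label{eq:H}
H=D^0-\Pi V_\nur\Pi+\alpha\Pi A_1\Pi,\qquad\tn{A_1}\le C,\qquad\pp A_1\pp\to\pp h\pp.
\end{equation}

\subsubsection{Screening of the additional electrons}
Fix $0\le\Gamma_0\le\pp$, and let $\rho_0=\rho_{\Gamma_0}$ and $\sigma=\eps^{-1}\rho_0$. Then $\sigma\to z\rho_0$ and $\alpha\cB\sigma\to(1-z)\rho_0$ in $\cC$. For $s\in[0,1]$, define
$$H_s=H+s\alpha\Pi V_\sigma\Pi,\qquad\Theta_s=\chi_{(-\infty,\mu_-)}(H_s)-\chi_{(-\infty,\mu_-)}(H).$$
By Lemma \ref{lem:lip}, uniformly in $s$,
\begin{equation}\label{eq:Theta}
\|\Theta_s\|_{1/3}\le C\alpha,\qquad\rho_{\Theta_s}\to-s(1-z)\rho_0\quad\text{in }\cC.
\end{equation}
In particular $\tr_0\Theta_s=0$. By Lemma \ref{lem:lin}, $\tr_0((H_s-\mu_-)\Theta_s)$ is the minimum of $\tr_0((H_s-\mu_-)\Gamma)$ over $\Gamma\in\cK-Q_-$. It is therefore a concave function of $s$, which vanishes at $0$ and has the supergradient $\alpha D(\sigma,\rho_{\Theta_s})$. With $\widetilde H=H_1$ and $\Theta=\Theta_1$, we obtain
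\begin{equation}\label{eq:FH}
\tr_0((\widetilde H-\lambda')\Theta)=\alpha\int_0^1D(\sigma,\rho_{\Theta_s})\,ds=-\frac\alpha2z(1-z)\|\rho_0\|_\cC^2+o(\alpha).
\end{equation}
The left side is at most $-c\|\Theta\|_{1/2}^2$, by Lemma \ref{lem:lin} and \eqref{eq:gap}. Hence $\|\Theta\|_{1/2}\to0$.

Let $\tp$ and $\pp'$ be the spectral projections of $\widetilde H$ and $D^\nur$ on $(\mu_-,\mu_+)$. They converge to $\pp$ in norm, and $K\tp$ and $K\pp'$ are bounded. By interpolation, $K^{1/2}(\tp-\pp)\to0$ and $K^{1/2}(\pp'-\pp)\to0$. Since $\tp=\Pi\tp$, \eqref{eq:H} gives
$$\pp'(\widetilde H-\lambda')\tp=\pp'(1-\Pi)V_\nur\tp+\alpha\,\pp'\Pi(A_1+V_\sigma)\tp.$$
The first term on the right is $O(1/\Lambda)=o(\alpha)$. As $\pp'-\tp\to0$, we conclude that
\begin{equation}\label{eq:firstorder}
\alpha^{-1}(\widetilde H-\lambda')\tp\longrightarrow\pp(h+zV_{\rho_0})\pp.
\end{equation}

\subsubsection{Expansion of the energy}
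Consider a sequence of states $Q=Q_-+\Gamma\in\cK$ with $\tr_0\Gamma=j$ and $\pp\Gamma\pp\to\Gamma_0$. Let $Y=\Gamma-\Theta$ and $Y_0=\tp Y\tp$. Then $\|Y_0-\Gamma_0\|_{1/2}\to0$. By \eqref{eq:blocks},
$$\tr_0((\widetilde H-\lambda')Y)=\tr((\widetilde H-\lambda')Y_0)+T',\qquad T'=\tr\big(|\widetilde H-\lambda'|\,\tp^\perp(Y^{++}-Y^{--})\big),$$
where the blocks are relative to $\chi_{(-\infty,\mu_-)}(\widetilde H)$. On the range of $\tp^\perp$ we have $|\widetilde H-\lambda'|\ge c|\widetilde H-\mu_-|$. Hence $T'\ge c\|K^{1/2}\tp^\perp Y\|_{\gS_2}^2$ by \eqref{eq:gap}. Since $Y-Y_0=\tp^\perp Y+\tp Y\tp^\perp$ and $K^{1/2}\tp$ is bounded,
\begin{equation}\label{eq:Tprime}
\|Y-Y_0\|_{1/2}^2+|\tr_0(Y-Y_0)|\le CT'.
\end{equation}
By \eqref{eq:expand},
$$\cE(Q)-\cE(Q_-)-j\lambda'=\tr_0\big((\widetilde H-\lambda')(\Theta+Y)\big)+\frac\alpha2\big(\|\rho_\Gamma-\sigma\|_\cC^2-\|\sigma\|_\cC^2-X(\Gamma)\big).$$
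We insert \eqref{eq:FH} and \eqref{eq:firstorder}. The coefficient of $\|\rho_0\|_\cC^2$ is $-\frac12z(1-z)+z-\frac12z^2=\frac z2$, so
\begin{multline}\label{eq:final}
\frac{\cE(Q)-I(q_0)-j\lambda'}\alpha=\cF(\Gamma_0)+\frac{T'}\alpha+\frac12\|\rho_\Gamma-\sigma\|_\cC^2\\
-\frac12\big(X(\Gamma)-X(\Gamma_0)\big)+o(1).
\end{multline}

\emph{Upper bound.} Let $\Gamma_0$ be a minimizer for $e_j$. Take $Y=\mathcal U\Gamma_0\mathcal U^*$, where $\mathcal U=\tp\pp(\pp\tp\pp)^{-1/2}$ maps the range of $\pp$ unitarily onto that of $\tp$. Then $Q=Q_-+\Theta+Y$ belongs to $\cK$ and has charge $q_0+j$. We have $T'=0$ and $\|\Gamma-\Gamma_0\|_{1/2}\to0$. By \eqref{eq:Theta}, $\rho_\Gamma\to z\rho_0$. So the right side of \eqref{eq:final} tends to $e_j$.

\emph{Lower bound.} Let $Q$ have charge $q_0+j$ and energy $I(q_0+j)+o(\alpha)$. From any subsequence we can extract a further one along which $\pp\Gamma\pp$ has a limit $\Gamma_0$. We have $0\le\Gamma_0\le\pp$, since $\pp(Q_-+P^0_-)\pp\to0$. By \eqref{eq:kato} and \eqref{eq:Tprime},
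$$|X(\Gamma)-X(\Gamma_0)|\le C(\sqrt{T'}+T')+o(1).$$
The left side of \eqref{eq:final} is bounded above, so $T'=O(\alpha)$. It follows that $X(\Gamma)\to X(\Gamma_0)$ and, by \eqref{eq:Tprime}, that $\tr\Gamma_0=j$. The right side of \eqref{eq:final} is thus at least $e_j+o(1)$. This proves \eqref{eq:pair}.

\subsubsection{Double eigenvalues}
Let $d=2$. The operator $\pp h\pp$ commutes with $\cT$, so it is a multiple of $\pp$. Since $\phi(x)$ and $\cT\phi(x)$ are orthogonal and have the same length, the function $|\phi|^2$ does not depend on the choice of $\phi$. Any $0\le\Gamma\le\pp$ can be written $a|\phi\rangle\langle\phi|+b|\cT\phi\rangle\langle\cT\phi|$ for a suitable $\phi$ and $a,b\in[0,1]$. Then
$$\rho_\Gamma=(a+b)|\phi|^2,\qquad|\Gamma(x,y)|^2=(a^2+b^2)|\phi(x)|^2|\phi(y)|^2.$$
Therefore
$$\cF(\Gamma)=(a+b)\langle\phi,h\phi\rangle+\frac J2\big(z(a+b)^2-a^2-b^2\big).$$
The minimum is attained at $(a,b)=(1,0)$ for $j=1$, and $(a,b)=(1,1)$ for $j=2$. This gives \eqref{eq:c}.\qed

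\begin{proof}[Proof of Corollary \ref{cor:thr}]
For $\kappa$ close to $1$, the operator $D^{\kappa\nu}$ has a single eigenvalue in $[\mu_-,\mu_+]$. It is double and equals $-v(\kappa-1)+O((\kappa-1)^2)$, and the integer $q_0$ does not depend on $\kappa$. We apply Theorem \ref{thm:pair} along subsequences on which $1+\alpha t$ converges. For small $\eta$ we obtain
$$\frac{I(q_0+j)-I(q_0+j-1)}\alpha\longrightarrow c_j-vt_\infty\in[-\infty,+\infty],\qquad j=1,2.$$
Since $Q_\pm$ minimizes $\cE_{\mu_\pm}$ and $\mu_-<0<\mu_+$, we also have $I(q)>I(q_0)$ for $q<q_0$ and $I(q)>I(q_0+2)$ for $q>q_0+2$. So $I$ has a unique minimum point on $\mathbb Z$, namely the one in the statement.

Let $Q$ be a minimizer of $\cE$. By \eqref{eq:scf}, $Q+P^0_-$ has finitely many eigenvalues in $(0,1)$. As in Lieb's variational principle \cite{Lieb}, the energy is an affine function of each of them, because $\||u|^2\|_\cC^2=X(|u\rangle\langle u|)$. By minimality, they can be moved one after the other to $0$, or one after the other to $1$, without changing the energy. If there were any, we would get two minimizers with different integer charges. Hence $Q+P^0_-$ is a projection, and its charge is the minimum point of $I$ on $\mathbb Z$.
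\end{proof}

\appendix

\section{The sign of the first order coefficient}\label{app}

We prove Proposition \ref{prop:sign}. The potential is the sum of a fixed well and of a well or a barrier of large size $R$, at distance of order $R$. The latter contains about $R^3$ electrons or positrons, whose field dominates $c_1$ and $c_2$.

\subsection{A well with a double zero mode}
Choose a radial $V_1\in C_c^\infty(\R^3,[0,2])$, equal to $2$ near the origin, such that $|r\partial_rV_1|\le\frac12(1+V_1)$. We eliminate the lower component, as in \cite{DES}. The kernel of $D^0-V_1$ is then isomorphic to that of the operator on two-component spinors with quadratic form
$$\int w|\sigma\cdot\nabla u|^2+(1-V_1)|u|^2,\qquad w=(1+V_1)^{-1}.$$
This form splits along the eigenspaces of $\sigma\cdot(-ix\times\nabla)$ on the sphere. The eigenvalues are the numbers $-a$ with $a\in\mathbb Z\setminus\{1\}$, and the eigenspace for $a=0$ has dimension $2$. For a radial profile $g$, the kinetic term is
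$$\int_0^\infty w\Big|g'+\frac arg\Big|^2r^2dr=\int_0^\infty w|g'|^2r^2dr+\int_0^\infty\big(a(a-1)w-arw'\big)|g|^2dr.$$
Since $|rw'|\le w/2$, the last integral is positive for $a\ne0$.

The conditions on $V_1$ are invariant under dilations. The bottom of the spectrum for $a=0$ is positive for a very narrow well and negative for a very wide one. We dilate $V_1$ so that it equals $0$. It is then a simple eigenvalue of the radial problem, because the essential spectrum starts at $1$. The other channels have no zero mode. Hence $\dim\ker(D^0-V_1)=2$.

\subsection{The full potential}
Let $\psi\in C_c^\infty(B(0,1),[0,1])$ be equal to $1$ on $B(0,\frac12)$. Let $|x_0|=3$ and $V_2(x)=\psi(x/R-x_0)$. We look for a potential
$$V=tV_1+sV_2,\qquad\pm s\in[2,3],$$
where $\pm$ is the sign in the proposition. Then $V=V_\nu$ with $\nu=-\Delta V/4\pi\in C_c^\infty$, and $\|\nu\|_{\cC_{\log}}\le CR^{1/2}$ if $t$ is bounded. From now on, constants do not depend on $R$.

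Let $K_{ij}=V_i^{1/2}(D^0)^{-1}V_j^{1/2}$. The kernel of $(D^0)^{-1}$ decays like $e^{-|x-y|}$, so $\|K_{12}\|\le Ce^{-R}$. Since $\|K_{22}\|_{\gS_4}^4\le CR^3$, the operator $K_{22}$ has $O(R^3)$ eigenvalues of modulus at least $\frac14$. We can thus choose $s$ such that $\|(s^{-1}-K_{22})^{-1}\|\le CR^3$. Zero modes $\phi$ of $D^0-V$ are in one-to-one correspondence, through $\phi_i=V_i^{1/2}\phi$, with the solutions of
$$\phi_1=t\big(K_{11}+K_{12}(s^{-1}-K_{22})^{-1}K_{21}\big)\phi_1,\qquad s\phi_2=t(s^{-1}-K_{22})^{-1}K_{21}\phi_1.$$
The self-adjoint operator in the first equation converges in norm to $K_{11}$, for which $1$ is a double eigenvalue. So there is $t=t(R)\to1$ such that $\ker(D^0-V)$ has dimension $1$ or $2$. By Kramers degeneracy, the dimension is $2$.

A normalized zero mode satisfies $\|\phi\|_{H^1}\le C$ and $\|\phi_2\|=o(\|\phi_1\|)$. As $\phi=(D^0)^{-1}V\phi$, we have $\|\phi_1\|\ge c$. Consequently $v=t\|\phi_1\|^2+s\|\phi_2\|^2>0$ for large $R$. Moreover, $W=V_{|\phi|^2}$ satisfies $0\le W\le C$, and $W\ge c/R$ on the support of $V_2$.

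\subsection{Counting electrons and positrons}
Let $H=D^0-V$ and $P=\chi_{(-\infty,0)}(H)$. Put $Z_+=P^0_+P$ and $Z_-=P^0_-P^\perp$. Then
$$Q^\nu=Z_+-Z_-,\qquad Q^\nu_\dg=Z_+Z_+^*-Z_-Z_-^*.$$
For $\epsilon\in\{+,-\}$, let $H_\epsilon=P^0_\epsilon(K-\epsilon V)P^0_\epsilon$, acting on the range of $P^0_\epsilon$. Since $P$ commutes with $H$,
$$H_+Z_++Z_+|H|=P^0_+V_\od P,\qquad H_-Z_-+Z_-|H|=-P^0_-V_\od P^\perp.$$
Let $F_\epsilon$ be the positive part of $\frac12-H_\epsilon$. Its norm is bounded. By the Birman-Schwinger principle and the Kato-Seiler-Simon inequality, its rank is at most $C\int(\epsilon V)_+^4$. We add $F_\epsilon Z_\epsilon$ to both sides of the equation for $Z_\epsilon$, and argue as in Lemma \ref{lem:lip} with $1/(x+y)\le1/x$. Since $H_\epsilon+F_\epsilon\ge\frac12$ differs from $K$ by a bounded operator,
$$\|Z_\epsilon\|_{\gS_2}\le C\|K^{-1}V_\od\|_{\gS_2}+C\|F_\epsilon\|_{\gS_2}\le CR^{1/2}+C\Big(\int(\epsilon V)_+^4\Big)^{1/2}.$$
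Thus $\|Z_\pm\|_{\gS_2}\le CR^{3/2}$ and $\|Z_\mp\|_{\gS_2}\le CR^{1/2}$.

Fix a normalized $u\in C_c^\infty(\R^3,\C^4)$ with $\|(D^0\mp1)u\|\le\frac14$. The region where $V=s$ contains the disjoint supports of at least $cR^3$ translates $u_i$ of $u$. Suppose that $s>0$. Then $\|(H-1+s)u_i\|\le\frac14$ with $1-s\le-1$, so $\|P^\perp u_i\|\le\frac14$. Also $\|P^0_-u_i\|\le\frac18$. Hence $\|Z_+^*u_i\|\ge\frac12$. For $s<0$, the same argument gives $\|Z_-^*u_i\|\ge\frac12$. In both cases,
$$\pm\tr(WQ^\nu_\dg)\ge\frac cR\sum_i\|Z_\pm^*u_i\|^2-C\|Z_\mp\|_{\gS_2}^2\ge cR^2-CR.$$

We now use \eqref{eq:rren} with $\tau=|\phi|^2$. The remaining terms in $\langle\phi,h\phi\rangle$ are controlled by \eqref{eq:U}, \eqref{eq:R} and \eqref{eq:G}:
$$|\tr(G_\tau^\infty S[V,Q^\nu])|+|\langle\phi,R_{Q^\nu}\phi\rangle|\le C\|Q^\nu\|_{\gS_2}\le CR^{3/2},\qquad|D(\tau,U\nu)|\le CR^{1/2}.$$
Since $v$ and $J$ are bounded, \eqref{eq:c} gives
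$$\pm c_j\ge czR^2-CR^{3/2},\qquad j=1,2,$$
for all $z\in[0,1]$. It suffices to take $R$ large enough, depending on $z_0$.\qed

\begin{thebibliography}{99}

\bibitem{BBHS} {\sc V.~Bach, J.-M.~Barbaroux, B.~Helffer, and H.~Siedentop}, {\em On the stability of the relativistic electron-positron field}, Comm. Math. Phys., 201 (1999), pp.~445--460.

\bibitem{BES} {\sc J.-M.~Barbaroux, M.~J.~Esteban, and \'E.~S\'er\'e}, {\em Some connections between Dirac-Fock and electron-positron Hartree-Fock}, Ann. Henri Poincar\'e, 6 (2005), pp.~85--102.

\bibitem{CL} {\sc \'E.~Canc\`es and M.~Lewin}, {\em The dielectric permittivity of crystals in the reduced Hartree-Fock approximation}, Arch. Ration. Mech. Anal., 197 (2010), pp.~139--177.

\bibitem{CI} {\sc P.~Chaix and D.~Iracane}, {\em From quantum electrodynamics to mean-field theory. I. The Bogoliubov-Dirac-Fock formalism}, J. Phys. B, 22 (1989), pp.~3791--3814.

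\bibitem{DES} {\sc J.~Dolbeault, M.~J.~Esteban, and \'E.~S\'er\'e}, {\em On the eigenvalues of operators with gaps. Application to Dirac operators}, J. Funct. Anal., 174 (2000), pp.~208--226.

\bibitem{GLS1} {\sc P.~Gravejat, M.~Lewin, and \'E.~S\'er\'e}, {\em Ground state and charge renormalization in a nonlinear model of relativistic atoms}, Comm. Math. Phys., 286 (2009), pp.~179--215.

\bibitem{GLS2} {\sc P.~Gravejat, M.~Lewin, and \'E.~S\'er\'e}, {\em Renormalization and asymptotic expansion of Dirac's polarized vacuum}, Comm. Math. Phys., 306 (2011), pp.~1--33.

\bibitem{Hainzl} {\sc C.~Hainzl}, {\em On the vacuum polarization density caused by an external field}, Ann. Henri Poincar\'e, 5 (2004), pp.~1137--1157.

\bibitem{HLS1} {\sc C.~Hainzl, M.~Lewin, and \'E.~S\'er\'e}, {\em Existence of a stable polarized vacuum in the Bogoliubov-Dirac-Fock approximation}, Comm. Math. Phys., 257 (2005), pp.~515--562.

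\bibitem{HLS2} {\sc C.~Hainzl, M.~Lewin, and \'E.~S\'er\'e}, {\em Self-consistent solution for the polarized vacuum in a no-photon QED model}, J. Phys. A, 38 (2005), pp.~4483--4499.

\bibitem{HLS3} {\sc C.~Hainzl, M.~Lewin, and \'E.~S\'er\'e}, {\em Existence of atoms and molecules in the mean-field approximation of no-photon quantum electrodynamics}, Arch. Ration. Mech. Anal., 192 (2009), pp.~453--499.

\bibitem{HLSo} {\sc C.~Hainzl, M.~Lewin, and J.~P.~Solovej}, {\em The mean-field approximation in quantum electrodynamics: the no-photon case}, Comm. Pure Appl. Math., 60 (2007), pp.~546--596.

\bibitem{HS} {\sc C.~Hainzl and H.~Siedentop}, {\em Non-perturbative mass and charge renormalization in relativistic no-photon quantum electrodynamics}, Comm. Math. Phys., 243 (2003), pp.~241--260.

\bibitem{KS} {\sc M.~Klaus and G.~Scharf}, {\em The regular external field problem in quantum electrodynamics}, Helv. Phys. Acta, 50 (1977), pp.~779--802.

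\bibitem{Lieb} {\sc E.~H.~Lieb}, {\em Variational principle for many-fermion systems}, Phys. Rev. Lett., 46 (1981), pp.~457--459.

\bibitem{Sabin} {\sc J.~Sabin}, {\em Charge renormalization and static electron/positron pair production for a nonlinear Dirac model with weak interactions}, arXiv:1211.4815 (2012).

\bibitem{Simon} {\sc B.~Simon}, {\em Trace Ideals and Their Applications}, 2nd ed., American Mathematical Society, Providence, 2005.

\bibitem{Sok} {\sc J.~Sok}, {\em Charge renormalisation in a mean-field approximation of QED}, arXiv:1311.6575 (2013).

\bibitem{Thaller} {\sc B.~Thaller}, {\em The Dirac Equation}, Springer, Berlin, 1992.

\bibitem{THBD} {\sc R.~E.~Throckmorton, J.~Hofmann, E.~Barnes, and S.~Das~Sarma}, {\em Many-body effects and ultraviolet renormalization in three-dimensional Dirac materials}, arXiv:1505.05154 (2015).

\end{thebibliography}

\end{document}
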